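\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\degen}{degen}
\let\phi=\varphi

\title{Factors and loose Hamilton cycles in sparse pseudo-random hypergraphs via reusable switchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\`an, Han and Morris proved that a sufficiently pseudo-random sparse $k$-uniform hypergraph with no vertex of small degree contains a loose Hamilton cycle and an $F$-factor for any given linear $F$, subject to divisibility. We give a short, self-contained proof of both results. A greedy process builds a small tiling or cycle into which every uncovered vertex can be switched in many ways. A local move, which preserves this property, is then repeated until every vertex is covered. The proof recovers their pseudo-randomness condition for loose Hamilton cycles, and needs a weaker one for perfect matchings and for many other factors.
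\end{abstract}

\maketitle

\section{Introduction}

Following Thomason~\cite{Thomason}, one calls a graph pseudo-random if its edges are spread about as evenly as those of a random graph of the same density $p$. A central problem is to decide how even the spread has to be in order to force a given spanning subgraph. For constant $p$ the Blow-up Lemma~\cite{KSS} gives a general answer. For $p=o(1)$ the problem is much harder, and the optimal condition for a triangle factor was obtained by Morris~\cite{Morris} only after a long line of work. The survey~\cite{KS} gives further background.

\subsection*{Pseudo-random hypergraphs}
Let $H=(V,E)$ be a $k$-uniform hypergraph, or \emph{$k$-graph}, on $n$ vertices, and let $0<p\le1$. For sets $A_1,\dots,A_k\subseteq V$, which may overlap, $e(A_1,\dots,A_k)$ counts the tuples in $A_1\times\dots\times A_k$ whose entries form an edge. As in~\cite{HHM}, we call $H$ \emph{$(p,\alpha,\eps)$-pseudo-random} if
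\begin{equation}\label{eq:pseudo}
e(A_1,\dots,A_k)=(1\pm\eps)\,p|A_1|\cdots|A_k|\qquad\text{whenever}\qquad|A_1|\cdots|A_k|\ge\alpha n^k.
\end{equation}
For $x\in V$ and $U\subseteq V$ we put $\deg(x;U)=e(\{x\},U,\dots,U)$ and $\delta(H)=\min_x\deg(x;V)$.

A $k$-graph $F$ is \emph{linear} if no two of its edges share more than one vertex. In the dense case, \eqref{eq:pseudo} determines the number of copies of any such $F$, see~\cite{KNRS,CHPS}. We write $\Delta'(F)$ for the maximum degree and $\degen(F)$ for the degeneracy of the line graph of $F$. Thus every non-empty set of edges of $F$ has a member that meets at most $\degen(F)$ of the others. An \emph{$F$-tiling} is a family of vertex-disjoint copies of $F$, and an \emph{$F$-factor} is an $F$-tiling that covers $V$. In a \emph{loose path} or \emph{loose cycle} the vertices are ordered linearly or cyclically, and they are covered by edges that are intervals of $k$ vertices, with successive edges overlapping in exactly one vertex. A loose cycle that covers $V$ is a \emph{loose Hamilton cycle}.

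For constant $p$, factors were found by Lenz and Mubayi~\cite{LM} and loose Hamilton cycles by Lenz, Mubayi and Mycroft~\cite{LMM}. The former paper also treats perfect matchings in sparse $3$-graphs under a co-degree condition. H\`an, Han and Morris then proved the following general result.

\begin{theorem}[\cite{HHM}]\label{thm:HHM}
Let $f\ge k\ge2$ and $c>0$, let $\eps>0$ be sufficiently small and let $n$ be sufficiently large. Let $H$ be a $(p,\eps p^\ell,\eps)$-pseudo-random $k$-graph on $n$ vertices with $\delta(H)\ge cpn^{k-1}$.
\begin{enumerate}
\item[(a)] If $k\ge3$, $\ell=k-1$ and $(k-1)\mid n$, then $H$ has a loose Hamilton cycle.
\item[(b)] If $F$ is a linear $k$-graph on $f$ vertices, $\ell=\degen(F)+\Delta'(F)+k$ and $f\mid n$, then $H$ has an $F$-factor.
\end{enumerate}
\end{theorem}

Their proof is the only one we know of. It designs special absorbers, on $f^2$ vertices for factors and on $9k^2-23k+15$ vertices for cycles. A three-stage procedure embeds linearly many of them at roots prescribed by Montgomery's template~\cite{Montgomery}. Most of the other vertices are then covered, and the remainder is absorbed.

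\subsection*{Main results}
We prove Theorem~\ref{thm:HHM} with none of these steps and with no tool beyond Chebyshev's inequality. The argument also gives somewhat more. For perfect matchings, Theorem~\ref{thm:HHM} needs $\ell=k$, and we save one power of $p$.

\begin{theorem}\label{thm:matching}
For $k\ge2$ and $c>0$ there are $\eps>0$ and $n_0$ with the following property. If $n>n_0$ is divisible by $k$, then every $(p,\eps p^{k-1},\eps)$-pseudo-random $k$-graph $H$ on $n$ vertices with $\delta(H)\ge cpn^{k-1}$ has a perfect matching.
\end{theorem}

For loose Hamilton cycles we obtain exactly part~(a).

\begin{theorem}\label{thm:cycle}
For $k\ge3$ and $c>0$ there are $\eps>0$ and $n_0$ with the following property. If $n>n_0$ is divisible by $k-1$, then every $(p,\eps p^{k-1},\eps)$-pseudo-random $k$-graph $H$ on $n$ vertices with $\delta(H)\ge cpn^{k-1}$ has a loose Hamilton cycle.
\end{theorem}

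For factors we assume that $F$ has an edge, as otherwise there is nothing to prove.

\begin{theorem}\label{thm:factor}
For $f\ge k\ge2$ and $c>0$ there are $\eps>0$ and $n_0$ with the following property. Let $F$ be a linear $k$-graph on $f$ vertices, let $d$ be the least number of edges at a non-isolated vertex of $F$, and put
\[\ell=\degen(F)+kd.\]
If $n>n_0$ is divisible by $f$, then every $(p,\eps p^{\ell},\eps)$-pseudo-random $k$-graph $H$ on $n$ vertices with $\delta(H)\ge cpn^{k-1}$ has an $F$-factor.
\end{theorem}

Every edge of $F$ meets at least $k(d-1)$ others, so $kd\le\Delta'(F)+k$ and Theorem~\ref{thm:factor} implies part~(b). The exponent is strictly smaller unless all non-isolated vertices of $F$ have the same degree.

The jumbled and spectral versions in~\cite{HHM} follow too. A $k$-graph is \emph{$(p,\beta)$-jumbled} if $e(A_1,\dots,A_k)=p\prod|A_i|\pm\beta\prod|A_i|^{1/2}$ for all $A_1,\dots,A_k$. Such a $k$-graph is $(p,\eps p^\ell,\eps)$-pseudo-random once $\beta\le\eps^{3/2}p^{\ell/2+1}n^{k/2}$. A $k$-graph of density $p=k!|E|/n^k$ with second eigenvalue at most $\beta$, in the sense of~\cite{FW,HHM}, is $(p,\beta)$-jumbled, as one sees by evaluating the defining multilinear form at indicator vectors.

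\subsection{Proof overview and organisation}
Fix a vertex $v$ of degree $d$ in $F$. We view a copy of $F$ as a copy of $F-v$, the \emph{socket}, together with one more vertex, the \emph{plug}. Suppose we have an $F$-tiling in which each uncovered vertex could replace any one of $\Omega(p^dn)$ plugs. Given $f$ uncovered vertices, pseudo-randomness yields a copy of $F$ across their $f$ sets of plugs. We switch the $f$ vertices in and add this copy to the tiling. The main point is that \emph{all the sockets are still there}, some of them with new plugs. The move can therefore be repeated until nothing is left uncovered. For cycles we use a move of the same kind, in which some arcs are reversed.

It remains to build the initial tiling or cycle, which we do greedily. In each round we cover a vertex of currently minimum degree, and we add a socket that suits the vertices which have few sockets so far.

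Several ingredients have been used before. Exchanging uncovered vertices with embedded ones is the idea behind the reservoir sets of B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP}. A copy of $F$ on $f$ exchangeable vertices is a standard absorber, see Lo and Markstr\"om~\cite{LoM}, and it also underlies the diamond trees of~\cite{Krivelevich,Nenadov,Morris}. What shortens our proof is that we keep track of single sockets, which can be reused, and not of whole absorbers, which are spent. Our reversal of an arc is that of Chv\'atal and Erd\H{o}s~\cite{CE}, and we separate arcs by the moving knife of Dubins and Spanier~\cite{DS}. The weights that select the sockets are an Erd\H{o}s--Selfridge potential~\cite{ES}, and giving priority to endangered vertices is familiar from~\cite{KSS}. Fact~\ref{fact:disc} and Lemmas~\ref{lem:dense} and~\ref{lem:count} are variants of statements in~\cite{HHM}, and we prove them in full.

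Section~\ref{sec:small} deals with small subgraphs. Section~\ref{sec:switch} describes the switchings and the choice of sockets, and Section~\ref{sec:proofs} proves the three theorems.

\subsection*{Notation and basic properties}
The following setting is fixed from now on. For Theorem~\ref{thm:factor}, let $F$, $f$, $d$ and $\ell$ be as in its statement. For Theorems~\ref{thm:matching} and~\ref{thm:cycle}, let $F$ be a single edge, $f=k$, $d=1$ and $\ell=k-1$. In every case
\begin{equation}\label{eq:ell}
\ell\ge\degen(F)+d\qquad\text{and}\qquad\ell\ge kd-1\ge k-1.
\end{equation}
We may assume that $c\le2^{-k}$. We choose constants
\[1/n_0\ll\eps\ll\zeta\ll\xi\ll\eta\ll c,\,1/f,\]
meaning that each is sufficiently small in terms of those to its right. Note that $k$, $d$, $\ell$ and $|E(F)|$ are bounded in terms of $f$. Let $H=(V,E)$ be a $(p,\eps p^\ell,\eps)$-pseudo-random $k$-graph on $n>n_0$ vertices with $\delta(H)\ge cpn^{k-1}$, and put $m=\lceil\eta n\rceil$.

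A vertex $x$, which need not lie in $U$, is \emph{rich in} $U\subseteq V$ if $|U|\ge n/2$ and $\deg(x;U)\ge\frac c4pn^{k-1}$. We shall use the trivial bound
\begin{equation}\label{eq:drop}
\deg(x;U\setminus W)\ge\deg(x;U)-k|W|n^{k-2}.
\end{equation}

\begin{fact}\label{fact:disc}
For all $A_1,\dots,A_k\subseteq V$ we have
\[\Big|e(A_1,\dots,A_k)-p\prod|A_i|\Big|\le\eps p\prod|A_i|+4\eps p^{\ell+1}n^k.\]
\end{fact}

\begin{proof}
By~\eqref{eq:pseudo} we may assume that $0<\prod|A_i|<\eps p^\ell n^k$. Add vertices to the sets one at a time until the product first reaches $\eps p^\ell n^k$. It is then at most $2\eps p^\ell n^k$. So by~\eqref{eq:pseudo}, both terms on the left lie between $0$ and $4\eps p^{\ell+1}n^k$.
\end{proof}

As in~\cite{HHM}, Spencer's deletion argument~\cite{Spencer} bounds the density from below.

\begin{lemma}\label{lem:dense}
We have $pn\ge p^dn\ge\ln^2n$.
\end{lemma}

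\begin{proof}
Let $\rho=p^{\ell/k}/2$. By~\eqref{eq:pseudo}, we have $|E|\le pn^k$ and every independent set has fewer than $\rho n/2$ vertices. Keep each vertex independently with probability $\rho$, and delete one vertex from each surviving edge. Taking expectations gives $\rho n-p(\rho n)^k<\rho n/2$. Hence $p^\sigma n>1$ for $\sigma=\frac\ell k+\frac1{k-1}$, and so $p^dn\ge n^{1-d/\sigma}$. This suffices, since $\sigma>d$ by~\eqref{eq:ell}.
\end{proof}

\section{Finding small subgraphs}\label{sec:small}

Fix a vertex $v$ that lies in exactly $d$ edges of $F$, and let $F-v$ arise by deleting $v$ and these edges. A \emph{socket} is an embedding $S$ of $F-v$ into $H$, and it lies \emph{in} $U$ if its image does. A vertex $x$ \emph{fits} $S$ if mapping $v$ to $x$ extends $S$ to an embedding of $F$. We denote the resulting copy of $F$ by $S+x$ and call $x$ its \emph{plug}. If $F$ is a single edge, then a socket is just a tuple of $k-1$ distinct vertices.

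\subsection{A counting lemma}
We use the edge-by-edge induction of Kohayakawa, Nagle, R\"odl and Schacht~\cite{KNRS}, which was adapted to rooted copies in~\cite{LM,HHM}.

\begin{lemma}\label{lem:count}
Let $F'$ be a subgraph of $F$, let $R\subseteq E(F')$ and put $w=\degen(F)+|R|$. For each $u\in V(F')$ choose $\phi(u)$ uniformly and independently from a non-empty set $V_u\subseteq V$. Suppose that
\begin{enumerate}
\item[(i)] the events $\phi(g)\in E$ for $g\in R$ are independent and have probabilities $p_g\ge\zeta p$;
\item[(ii)] $\prod_{u\in g}|V_u|\ge\zeta p^{\ell-w}n^k$ for every $g\in E(F')\setminus R$.
\end{enumerate}
Put $p_g=p$ for $g\notin R$. Then for each $G\subseteq E(F')$, the probability $P(G)$ that $\phi(g)\in E$ for all $g\in G$ satisfies
\[2^{-|G|}\prod_{g\in G}p_g\le P(G)\le2^{|G|}\prod_{g\in G}p_g.\]
\end{lemma}

\begin{proof}
We use induction on $|G|$. If $G\subseteq R$, then~(i) applies. Otherwise some $g\in G\setminus R$ meets at most $\degen(F)$ other edges of $G\setminus R$, and hence at most $w$ other edges of $G$. Let $G'=G\setminus\{g\}$ and let $G''$ consist of the edges of $G$ disjoint from $g$. By induction, $p^wP(G'')\le4^{|G|}\zeta^{-w}P(G')$.

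Fix the values of $\phi$ outside $g$ in such a way that $G''$ is mapped into $E$. By linearity, each edge of $G'\setminus G''$ has exactly one vertex in $g$. So the extensions to $g$ that map $G'$ into $E$ form a product set $A_1\times\dots\times A_k$, and exactly $e(A_1,\dots,A_k)$ of them map $G$ into $E$. Apply Fact~\ref{fact:disc} to each such product, sum, and divide by $\prod_{u\in V(F')}|V_u|$. By~(ii) we obtain
\[|P(G)-pP(G')|\le\eps pP(G')+4\eps\zeta^{-1}p^{w+1}P(G'')\le\tfrac12pP(G'),\]
which completes the induction.
\end{proof}

\begin{lemma}\label{lem:fit}
If $x$ is rich in $U$, then there are sockets in $U$, and $x$ fits at least an $\eta p^d$-fraction of them.
\end{lemma}

\begin{proof}
Let $R$ be the set of edges of $F$ at $v$ and let $D=\deg(x;U)$. Put $V_v=\{x\}$, and assign each vertex of $U\setminus\{x\}$ uniformly and independently to one of $f-1$ classes $V_u$ with $u\ne v$. For $\{v,u_1,\dots,u_{k-1}\}\in R$, the number $e(\{x\},V_{u_1},\dots,V_{u_{k-1}})$ is a sum of $D$ indicators of mean $(f-1)^{1-k}\ge2f^{-k}$. Each of them is independent of all but at most $k^2n^{k-2}$ of the indicators. So the variance is at most $k^2n^{k-2}D$, which is $o(D^2)$ by Lemma~\ref{lem:dense}. By Chebyshev's inequality we can fix an outcome in which these $d$ numbers are all at least $f^{-k}D$ and all $f-1$ classes have size at least $n/(4f)$.

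The edges in $R$ share only $v$, so~(i) holds with $p_g\ge cf^{-k}p/4$. Condition~(ii) holds by~\eqref{eq:ell}. Let $h=|E(F)|$. As the sets $V_u$ are disjoint, Lemma~\ref{lem:count} shows that $x$ fits at least
\[2^{-h}(cf^{-k}/4)^d\,p^h\big(n/(4f)\big)^{f-1}\]
sockets in $U$. The same lemma with $F'=F-v$, $R=\emptyset$ and all $V_u=V$ shows that $H$ has at most $2^hp^{h-d}n^{f-1}$ sockets in total.
\end{proof}

\subsection{Connecting paths and transversal edges}
The next two lemmas follow directly from~\eqref{eq:pseudo}.

\begin{lemma}\label{lem:connect}
Let $k\ge3$ and let $a,a'\notin U$ be distinct and rich in $U$. Then there is a loose path with three edges from $a$ to $a'$ whose other vertices lie in $U$.
\end{lemma}

\begin{proof}
Let $s=\lceil\eta pn\rceil$. By~\eqref{eq:drop} we can greedily pick $2s$ disjoint $(k-1)$-sets in $U$, of which $s$ form edges with $a$ and the other $s$ form edges with $a'$. Taking one vertex from each gives two $s$-sets $A$ and $A'$, respectively. The set $W$ of vertices of $U$ outside all the picked sets has size at least $n/4$. Since $\ell\ge2$, we have $e(A,A',W,\dots,W)>0$, and this provides the middle edge.
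\end{proof}

\begin{lemma}\label{lem:trans}
Let $M\subseteq V^k$ consist of at least $\zeta n$ tuples, any two of which differ in every coordinate. For each $i\in[k]$ let $X_{i,1},\dots,X_{i,k-1}$ be a list of vertex sets, each of size at least $\zeta pn$. Then there is a tuple $(z_1,\dots,z_k)\in M$ such that $e(\{z_i\},X_{i,1},\dots,X_{i,k-1})>0$ for all $i\in[k]$.
\end{lemma}

\begin{proof}
Otherwise some index $i$ fails for at least $\zeta n/k$ tuples. Their $i$th coordinates form a set $Z$ with $e(Z,X_{i,1},\dots,X_{i,k-1})=0$. The sizes of these $k$ sets have product at least $\zeta^kp^{k-1}n^k/k\ge\eps p^\ell n^k$, contradicting~\eqref{eq:pseudo}.
\end{proof}

\subsection{Keeping the degrees high}
We shall apply Lemmas~\ref{lem:fit} and~\ref{lem:connect} linearly many times, always in the set of uncovered vertices. To keep these vertices rich, it is enough to cover a vertex of minimum degree at regular intervals. Put $b=11f^2$.

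\begin{lemma}\label{lem:rich}
Let $V=U_0\supseteq U_1\supseteq\dots\supseteq U_t$ with $0\le t\le m$. Suppose that each $U_i\setminus U_{i+1}$ has size at most $b$ and contains a vertex $u_i$ of minimum degree in $H[U_i]$. If $U\subseteq U_t$ and $|U_t\setminus U|\le2b$, then every vertex of $U_t$ is rich in $U$.
\end{lemma}

\begin{proof}
We have $|U|\ge n-(m+2)b\ge n/2$. Let $D=cpn^{k-1}$. By~\eqref{eq:drop} and Lemma~\ref{lem:dense} it suffices to show that $\deg(x;U_t)\ge D/2$ for all $x\in U_t$. Suppose that this fails for $x$, and let $s=\lfloor cpn/(2bk)\rfloor$. By~\eqref{eq:drop}, $\deg(x;U_i)<D$ for every index $i\ge t-s$. Since $\deg(x;U_0)\ge D$, we have $t>s$. For $t-s\le i<t$ the choice of $u_i$ gives
\[\deg(u_i;U_t)\le\deg(u_i;U_i)\le\deg(x;U_i)<D\le\tfrac p2|U_t|^{k-1}.\]
The set $B$ of these $s$ vertices thus satisfies $e(B,U_t,\dots,U_t)<\frac p2s|U_t|^{k-1}$. As $s|U_t|^{k-1}\ge\eps pn^k\ge\eps p^\ell n^k$, this contradicts~\eqref{eq:pseudo}.
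\end{proof}

\section{Switchings and the choice of sockets}\label{sec:switch}

In the tilings and cycles below, some copies of $F$ are \emph{marked}, and each marked copy comes with a fixed representation $S+y$. If an uncovered vertex $x$ fits $S$, then to \emph{switch} $x$ for $y$ is to replace $S+y$ by the marked copy $S+x$.

\subsection{Switchings for factors}
An $F$-tiling is \emph{flexible} if every uncovered vertex fits the sockets of at least $\xi p^dn$ marked copies.

\begin{lemma}\label{lem:factor}
In the setting of Theorem~\ref{thm:factor}, if $H$ has a flexible $F$-tiling, then it has an $F$-factor.
\end{lemma}

\begin{proof}
Take a largest flexible $F$-tiling and suppose that it does not cover $V$. Since $f\mid n$, there are distinct uncovered vertices $x_u$ for $u\in V(F)$. Each of them can be switched for at least $\xi p^dn$ plugs. So we can greedily choose disjoint sets $V_u$ of $\lfloor\xi p^dn/f\rfloor$ plugs such that $x_u$ can be switched for any vertex of $V_u$. As $\ell-\degen(F)=kd$, Lemma~\ref{lem:count} with $R=\emptyset$ gives a copy of $F$ with vertices $y_u\in V_u$. Switch each $x_u$ for $y_u$ and add this copy, unmarked. The new tiling is larger and has the same marked sockets. Hence it is flexible, a contradiction.
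\end{proof}

For matchings we save a power of $p$ by also taking apart an unmarked edge, for which there are linearly many choices.

\begin{lemma}\label{lem:matching}
In the setting of Theorem~\ref{thm:matching}, suppose that $H$ has a flexible matching with at least $m$ unmarked edges, for which the number of uncovered vertices is divisible by $k(k-1)$. Then $H$ has a perfect matching.
\end{lemma}

\begin{proof}
Take a largest such matching. If it is not perfect, pick distinct uncovered vertices $x_{i,j}$ for $i\in[k]$ and $j\in[k-1]$. Choose disjoint sets $X_{i,j}$ of at least $\zeta pn$ plugs such that $x_{i,j}$ can be switched for any vertex of $X_{i,j}$. Lemma~\ref{lem:trans} gives an unmarked edge $\{z_1,\dots,z_k\}$ and plugs $y_{i,j}\in X_{i,j}$ such that each $g_i=\{z_i,y_{i,1},\dots,y_{i,k-1}\}$ is an edge. Switch each $x_{i,j}$ for $y_{i,j}$, and replace $\{z_1,\dots,z_k\}$ by the unmarked edges $g_1,\dots,g_k$. This covers exactly $k(k-1)$ more vertices and keeps all marked sockets, a contradiction.
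\end{proof}

\subsection{Switchings for cycles}
Now let $k\ge3$ and let $F$ be a single edge. The \emph{type} of a marked edge of a loose cycle is the number of edges of the cycle that contain its plug, so it is $1$ or $2$. The cycle is \emph{flexible} if
\begin{itemize}
\item every uncovered vertex fits the sockets of at least $\xi pn$ marked edges of each type;
\item at least $m$ of its edges are unmarked;
\item the number of uncovered vertices is divisible by $(k-1)^2$.
\end{itemize}
We repeat the move of Lemma~\ref{lem:matching}, arranged so that the result is a single cycle.

\begin{lemma}\label{lem:cycle}
In the setting of Theorem~\ref{thm:cycle}, if $H$ has a flexible loose cycle, then it has a loose Hamilton cycle.
\end{lemma}

\begin{proof}
Let $C$ be a longest flexible loose cycle, fix a direction on it, and suppose that it does not cover $V$. Put $r=(k-1)^2$ and pick distinct uncovered vertices $x_1,\dots,x_r$. We define sets $E_0,\dots,E_r$ of edges of $C$.
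\begin{itemize}
\item $E_0$ is the set of unmarked edges.
\item For $1\le i<k$, consider the edges of type $2$ whose sockets $x_i$ fits. In each of them the plug comes either first or last. Let $E_i$ be the larger of these two classes.
\item For $k\le i\le r$, let $E_i$ be the set of edges of type $1$ whose sockets $x_i$ fits.
\end{itemize}

\emph{Separating the sets.} Walk along $C$ until, for the first time, $\lfloor|E_i|/(r+1)\rfloor$ edges of some $E_i$ have been passed. Assign this arc to one such $i$, and continue in the same way with the unassigned indices, counting afresh. An arc contains at most $|E_j|/(r+1)$ edges of $E_j$ for every $j$ that is still unassigned, so all indices receive arcs within one lap. Drop the last edge of each arc to make the arcs vertex-disjoint, and keep in $E_i$ only the edges on its own arc. By Lemma~\ref{lem:dense} we still have $|E_0|\ge\zeta n$ and $|E_i|\ge3\zeta pn$ for $i\ge1$.

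\emph{Finding new edges.} For each $i\ge1$ the edges of $E_i$ have distinct plugs. If $i<k$, split these plugs into an earlier half $Y_i$ and a later half $Y_i'$ along the arc. If $i\ge k$, let $Y_i$ be the set of all of them. Start $k$ lists as follows:
\[(Y_1),\quad(Y_2,Y_2'),\quad\dots,\quad(Y_{k-1},Y_{k-1}'),\quad(Y_1').\]
Filling each list up to length $k-1$ takes $k(k-1)-2(k-1)=r-k+1$ further sets, and we use each of $Y_k,\dots,Y_r$ once. Apply Lemma~\ref{lem:trans} to these lists and to the edges of $E_0$, each read in the direction of $C$. We get an edge $(z_1,\dots,z_k)\in E_0$ and edges $g_1,\dots,g_k$ of $H$, where $g_i$ consists of $z_i$ and one vertex from each set in the $i$th list. These $k$ edges are disjoint. Let $y_i\in Y_i$ and $y_i'\in Y_i'$ be the plugs that they use.

\emph{Rebuilding the cycle.} For $i\ge k$, switch $x_i$ for $y_i$. This frees $y_i$ and leaves a loose cycle. For $i<k$, let $S+y_i$ and $S'+y_i'$ be the edges of $E_i$ with plugs $y_i$ and $y_i'$, and replace them by the marked edges $S+x_i$ and $S'+x_i$. According to whether the plugs in $E_i$ come last or first, the vertex sequence changes as follows:
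\begin{align*}
\cdots S\,y_i\cdots S'\,y_i'\cdots\quad&\longrightarrow\quad\cdots S\,x_i\,\overleftarrow{S'}\cdots y_i\ \big|\ y_i'\cdots,\\
\cdots y_i\,S\cdots y_i'\,S'\cdots\quad&\longrightarrow\quad\cdots y_i\ \big|\ y_i'\cdots\overleftarrow{S}\,x_i\,S'\cdots.
\end{align*}
Here the stretch between $x_i$ and the bar has been reversed, and the bar is a gap, at which one loose path ends and the next begins.\footnote{If the two edges are consecutive on $C$, then $y_i$ is the first vertex of $S'$ in the first line, and $y_i'$ is the last vertex of $S$ in the second. The description is otherwise the same.} Nothing changes outside the $i$th arc. So we now have a cyclic sequence of loose paths with the $k-1$ gaps $y_i\,|\,y_i'$.

Delete the edge $\{z_1,\dots,z_k\}$, which frees $z_2,\dots,z_{k-1}$. For $2\le i\le k-1$, close the gap $y_i\,|\,y_i'$ with $g_i$. Two loose paths remain, one from $z_k$ to $y_1$ and one from $y_1'$ to $z_1$. The edge $g_1$ joins $y_1$ to $z_1$ and the edge $g_k$ joins $y_1'$ to $z_k$. This gives a single loose cycle $C'$ on $V(C)\cup\{x_1,\dots,x_r\}$, in which we leave $g_1,\dots,g_k$ unmarked.

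Every vertex of $C$ has the same degree in $C'$ as in $C$, and each $x_i$ has the same degree as the plugs it replaced. So $C'$ has the same marked sockets as $C$, with the same types, and it has more unmarked edges. Hence $C'$ is a longer flexible cycle, a contradiction.
\end{proof}

\subsection{Choosing the sockets}
Suppose that sockets $S_1,\dots,S_{t-1}$ have been chosen. Give a vertex $x$ the weight $w_t(x)=2^{-j}$ if it fits exactly $j$ of them. Let $W$ be a non-empty set all of whose vertices are rich in $W$. By Lemma~\ref{lem:fit} and averaging, there is a socket $S$ in $W$ such that the vertices of $W$ that fit $S$ have total weight at least $\eta p^d\,w_t(W)$. We call such a socket \emph{heavy in $W$} with respect to $S_1,\dots,S_{t-1}$. In particular, some vertex of $W$ fits it and can serve as its plug.

\begin{lemma}\label{lem:heavy}
Let $W_1\supseteq\dots\supseteq W_m$, and let each $S_t$ be heavy in $W_t$ with respect to $S_1,\dots,S_{t-1}$. Then every vertex of $W_m$ fits at least $\xi p^dn$ of the sockets $S_1,\dots,S_m$.
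\end{lemma}

\begin{proof}
We have $w_{t+1}(W_t)\le(1-\eta p^d/2)\,w_t(W_t)$ for each $t$. So if $x\in W_m$ fits exactly $j$ of the sockets, then $2^{-j}\le w_{m+1}(W_m)\le n\exp(-\eta p^dm/2)$. Thus $j\ge\eta^2p^dn/2-\ln n\ge\xi p^dn$ by Lemma~\ref{lem:dense}.
\end{proof}

\section{Proof of Theorems~\ref{thm:matching},~\ref{thm:cycle} and~\ref{thm:factor}}\label{sec:proofs}

It remains to construct a flexible tiling and a flexible cycle. In both constructions, $U$ denotes the set of vertices that are uncovered at the moment in question.

\begin{proof}[Proof of Theorems~\ref{thm:matching} and~\ref{thm:factor}]
Start with the empty tiling and perform $m$ rounds, each with two steps.
\begin{enumerate}
\item Use Lemma~\ref{lem:fit} to cover a vertex of minimum degree in $H[U]$ by an unmarked copy of $F$ in $U$.
\item Choose a socket $S$ that is heavy in $U$ with respect to the earlier marked sockets, and a vertex $y\in U$ that fits it. Add $S+y$ as a marked copy.
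\end{enumerate}
A round covers $2f\le b$ vertices. By Lemma~\ref{lem:rich}, applied to the rounds already completed, every vertex of $U$ is rich in $U$ at all times. So both steps are always possible. The resulting tiling is flexible by Lemma~\ref{lem:heavy}, and Theorem~\ref{thm:factor} follows from Lemma~\ref{lem:factor}.

For Theorem~\ref{thm:matching}, the matching has $m$ unmarked edges, and $|U|\ge n/2$ is divisible by $k$. By~\eqref{eq:pseudo} we can add at most $k-2$ further unmarked edges to make $|U|$ divisible by $k(k-1)$. Now Lemma~\ref{lem:matching} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
We grow a loose path $P$, which at first consists of a single vertex of minimum degree in $H$. Perform $m$ rounds, each with three steps. A vertex leaves $U$ as soon as it is chosen.
\begin{enumerate}
\item Choose a vertex $u$ of minimum degree in $H[U]$.
\item For $j=1$ and then $j=2$, choose a marked edge $g_j$ in $U$ whose socket is heavy in $U$ with respect to the sockets chosen for the same $j$ in earlier rounds.
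\item Apply Lemma~\ref{lem:connect} three times to join $u$, $P$, $g_1$ and $g_2$, in this order, into one loose path. Enter and leave $g_1$ at two distinct vertices of its socket, which is possible as $k\ge3$. Enter $g_2$ at its plug. The result is the new path $P$, whose ends are $u$ and a vertex of the socket of $g_2$.
\end{enumerate}
The plug of $g_j$ now has degree $j$ in $P$, and this never changes. After the last round $|U|\equiv-1\pmod{k-1}$. Extend $P$ at one end by at most $k-2$ edges so that $|U|\equiv3k-4\pmod{(k-1)^2}$. Then close $P$ to a loose cycle $C$ by Lemma~\ref{lem:connect}, which covers $3k-4$ more vertices.

To see that all this is possible, let $U_0=V$ and let $U_t$ be the uncovered set at the start of round $t$. A round covers $11(k-1)\le b$ vertices. By Lemma~\ref{lem:rich}, every vertex of $U_{t-1}$ is rich in $U$ throughout round $t$. This is all that the round needs, because $U_{t-1}$ contains $U_t$ and both ends of $P$. The final extension and closing cover at most $k^2\le b$ vertices. So every vertex of $U_m$, and in particular each current end of $P$, is rich in $U$ during these steps as well.

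Lemma~\ref{lem:heavy}, applied once for each $j$, shows that every vertex outside $C$ fits the sockets of at least $\xi pn$ marked edges of each type. The connecting paths supply more than $m$ unmarked edges, and the number of uncovered vertices is divisible by $(k-1)^2$. Thus $C$ is flexible, and Lemma~\ref{lem:cycle} gives a loose Hamilton cycle.
\end{proof}

\end{document}
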